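# A short proof of the limit theorem for critical faces above the vanishing threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei, Owada and Yogeshwaran found the $\mathcal M_0$-limit of the point process of large critical $k$-faces of a Poisson process on the $d$-dimensional torus, for $1\le k\le d-1$. We give a short proof that uses only the Mecke formula, the Blaschke–Petkantschin formula and dominated convergence. It rests on the fact that linearly independent unit vectors have circumradius less than one. The proof also covers $k=d$, which the original theorem excludes.

## 1. The theorem

Fix $d\ge2$ and $1\le k\le d$. Let $\mathcal P_n$ be a Poisson process of intensity $n$ on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Write $|A|$ for the volume of a set $A$, and $\omega_j$ for the volume of the unit ball of $\mathbb R^j$.

For affinely independent points $y=(y_0,\dots,y_k)$, let $c(y)$ be the point of their affine hull that is equidistant from them. Let $\rho(y)$ be this common distance, and let $B(y)$ be the closed $d$-dimensional ball with centre $c(y)$ and radius $\rho(y)$. The functions $c$ and $\rho$ are continuous on the open set of affinely independent tuples.

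Call $y$ *centred* if $c(y)$ lies in the open simplex spanned by $y$. A *critical $k$-face* is a centred $(k+1)$-point set $Y\subset\mathcal P_n$ with $B(Y)\cap\mathcal P_n=Y$.

As in [11], let $a_n$ and $R_n$ satisfy
$$
a_n-\log n-(k-1)\log\log n\to\infty,\qquad R_n\to0,\qquad \frac{a_n}{nR_n^d}\to0. \tag{1}
$$
Only faces of radius at most $R_n$ are counted, and we take $n$ so large that $R_n<1/12$. Two intersecting balls of such radii lie in a ball of radius less than $1/4$, which is isometric to a Euclidean ball. All the geometry below is therefore Euclidean.

Put $\mathbb Y=\mathbb T^d\times(-\infty,\infty]$ and $K_u=\mathbb T^d\times[u,\infty]$, and define
$$
\eta_n=\sum_{\substack{Y\text{ critical }k\text{-face}\\ \rho(Y)\le R_n}}\delta_{(c(Y),\;n\omega_d\rho(Y)^d-a_n)},\qquad N_n(u)=\eta_n(K_u),\qquad b_n=na_n^{k-1}e^{-a_n}.
$$
If $w_n$ denotes the first expression in (1), then for large $n$
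$$
b_n=(a_n/\log n)^{k-1}e^{-w_n}\le(2+w_n)^{k-1}e^{-w_n}\to0 .
$$
With $\Omega_j=\omega_1\cdots\omega_j$ and $\Omega_0=1$, set
$$
D_k=\frac{(k!)^{d-k+1}}{(k+1)!\,d\,\omega_d^k}\binom dk\frac{\Omega_d}{\Omega_k\Omega_{d-k}}\int_{(S^{k-1})^{k+1}}\mathbf 1\{\theta\text{ centred}\}\,V(\theta)^{d-k+1}\,\mathrm d\theta ,
$$
where $V(\theta)$ is the $k$-dimensional volume of the simplex spanned by $\theta$.

Let $M_p(\mathbb Y)$ be the space of Radon point measures on $\mathbb Y$, with the vague topology. Let $\mathcal C_0$ be the set of bounded continuous functions on $M_p(\mathbb Y)$ that vanish near the null measure $\emptyset$. The space $\mathcal M_0$ consists of the measures on $M_p(\mathbb Y)$ that are finite outside every neighbourhood of $\emptyset$. Convergence in $\mathcal M_0$ means convergence of the integrals of all $g\in\mathcal C_0$ [5].

**Theorem.** *Let $d\ge2$ and $1\le k\le d$, and assume (1).*

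**(a)** *In $\mathcal M_0$,*
$$
b_n^{-1}\,\mathbb P(\eta_n\in\cdot)\to\lambda_k:=D_k\int_{\mathbb Y}\mathbf 1\{\delta_{(c,s)}\in\cdot\}\,e^{-s}\,\mathrm dc\,\mathrm ds .
$$

**(b)** *For every $u\in\mathbb R$,*
$$
b_n^{-1}\mathbb P(N_n(u)=1)\to D_ke^{-u},\qquad b_n^{-1}\mathbb P(N_n(u)\ge2)\to0 .
$$
*In particular, $b_n^{-1}\mathbb P(N_n(u)\in\cdot)\to D_ke^{-u}\delta_1$ vaguely on $(0,\infty]$.*

### Previous work

At the threshold $a_n=\log n+(k-1)\log\log n+\text{const}$, Bobrowski [1, Theorem 8.1] proved a Poisson limit for the critical radii, for $1\le k\le d$. Bobrowski, Schulte and Yogeshwaran [2, Theorem 6.1] proved a Poisson process approximation that also records the centres. Sambale, Schulte and Thäle [9] recently applied the method of [2] to long edges of empty region graphs at the Poisson scale. These include Gabriel edges, which are the critical $1$-faces.

Above the threshold, the theorem for $k\le d-1$ is due to Wei, Owada and Yogeshwaran [11, Theorems 2.3 and 2.5]. Theirs is the only proof I know of. Besides computing the first moment, it relies on three results:

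1. a convergence criterion for $\mathcal M_0$ [6, Theorem A.2];
2. a Poisson process approximation theorem proved by Stein's method [2, Theorem 4.1];
3. the second-moment estimates [1, (8.15) and (8.17)].

The geometric difficulty lies in the third item. There, pairs of faces with and without common vertices are treated separately. Each class is then divided into regions using cut-offs tuned to $a_n$.

### What is new

We use none of these three results. The second-moment estimates are replaced by one dominated convergence argument (Lemma 2), which treats all overlapping pairs together and needs no cut-offs. The theorem then follows directly from the first two moments. The case $k=d$, skipped in [11] for technical reasons, takes one extra paragraph.

The idea is to view two overlapping critical balls from the *smaller* one, rescaled to the unit ball $B$. Let $t$ be the mean number of Poisson points in a set of that volume. Emptying the larger ball is exponentially costly unless all its vertices lie within $O(1/t)$ of $B$, and such a shell holds $O(1)$ points on average. But for $k<d$, generic choices of $k+1$ points on the unit sphere have circumradius less than $1$. So they cannot span the larger ball.

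Combining the Mecke formula with a lower bound on the volume of a difference of balls is standard; see [1, 9]. The scale $1/t$ is familiar from coverage theory [4, 7]. Unlike the estimates in [1], our argument gives no rate of convergence, and the theorem needs none. We do not revisit the corollary on positive and negative faces that [11] deduces from the theorem.

## 2. Two classical formulas and the first moment

**The Mecke formula** [8, Theorem 4.4]. For measurable $F\ge0$, summing over ordered $m$-tuples $x$ of distinct points of $\mathcal P_n$,
$$
\mathbb E\sum_{x}F(x,\mathcal P_n\setminus x)=n^m\int_{(\mathbb T^d)^m}\mathbb E F(x,\mathcal P_n)\,\mathrm dx .
$$

**The Blaschke–Petkantschin formula** ([10, Theorems 7.2.7 and 7.3.1], combined as in [3, Section 3]). Write $y_i=c+\rho\theta_i$, where $\theta_0,\dots,\theta_k$ lie on the unit sphere of a $k$-dimensional linear subspace $L$. Then Lebesgue measure on $(\mathbb R^d)^{k+1}$ is
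$$
\mathrm dy=\rho^{dk-1}\,\big(k!\,V(\theta)\big)^{d-k+1}\,\mathrm d\theta\,\mathrm dL\,\mathrm d\rho\,\mathrm dc .
$$
Here $\mathrm d\theta$ is the product surface measure, and $\mathrm dL$ is the invariant measure of total mass $\binom dk\Omega_d/(\Omega_k\Omega_{d-k})$.

Let $\Theta$ be the set of centred tuples with centre $0$ and radius $1$. Substituting $t=n\omega_d\rho^d=n|B(y)|$ gives
$$
\frac{n^{k+1}}{(k+1)!}\,\mathbf 1\{y\text{ centred}\}\,\mathrm dy=n\,t^{k-1}\,\mathrm dt\,\mathrm dc\,\nu(\mathrm d\theta), \tag{2}
$$
where $\nu$ is a measure on $\Theta$ that does not depend on $n$ and has total mass $D_k<\infty$. The same formula holds on the torus, with $c\in\mathbb T^d$ and $\rho\le R_n$.

The ball $B(y)$ is empty with probability $e^{-t}$. Let $f$ be bounded and measurable. For large $n$, the Mecke formula and (2), with $t=a_n+s$, give
$$
\begin{aligned}
b_n^{-1}\,\mathbb E\int_{K_u}f\,\mathrm d\eta_n
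&=D_k\int_{\mathbb T^d}\int_u^{n\omega_dR_n^d-a_n}f(c,s)\Big(1+\frac s{a_n}\Big)^{k-1}e^{-s}\,\mathrm ds\,\mathrm dc\\
&\longrightarrow D_k\int_{K_u}f(c,s)\,e^{-s}\,\mathrm dc\,\mathrm ds .
\end{aligned}\tag{3}
$$
The limit follows from (1) and dominated convergence. In particular, $\mathbb EN_n(u)\sim D_ke^{-u}b_n$.

## 3. Large critical faces do not come in pairs

In this section $B$ is the closed unit ball centred at $0$.

**Lemma 1.** *Let $B'$ be a closed ball of radius $r\ge1$ that meets $B$ and contains a point $z$ with $\|z\|=1+h$, where $h>0$. Then $|B'\setminus B|\ge\omega_dh/2$.*

*Proof.* Since the balls meet, $h\le2r$. Let $B''$ be the closed ball of radius $r$ centred at $-(r-1)z/\|z\|$. It contains $B$ and is at distance $h$ from $z$. Write $B''=B'+v$. Since $z+v\in B''$, we have $\|v\|\ge h$.

Consider a chord of $B'$ parallel to $v$, of length $\ell\le2r$. Its part outside $B''$ has length $\min(\ell,\|v\|)\ge\ell h/(2r)$. Integrating over these chords gives
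$$
|B'\setminus B|\ge|B'\setminus B''|\ge\omega_dr^d\,\frac h{2r}\ge\frac{\omega_dh}2 .\qquad\square
$$

We now describe the possible positions of a second, larger face. Fix $\theta\in\Theta$ and a proper subset $I\subsetneq\{0,\dots,k\}$, possibly empty. The vertices shared with the second face will be $\theta_I=(\theta_i)_{i\in I}$, and the number of new vertices will be $j=k+1-\#I\ge1$.

Let $A_I(\theta)$ be the set of $z\in(\mathbb R^d\setminus B)^j$ such that $(\theta_I,z)$ is affinely independent and

- (i) $B(\theta_I,z)$ meets $B$;
- (ii) $\rho(\theta_I,z)\ge1$;
- (iii) none of $\theta_0,\dots,\theta_k$ lies in the interior of $B(\theta_I,z)$.

Condition (iii) is needed only when $k=d$. Define
$$
J_I(\theta,t)=\Big(\frac t{\omega_d}\Big)^j\int_{A_I(\theta)}\exp\Big(-\frac t{\omega_d}\,\big|B(\theta_I,z)\setminus B\big|\Big)\,\mathrm dz .
$$

**Lemma 2.** *The function $J_I$ is bounded on $\Theta\times[1,\infty)$. For each $\theta\in\Theta$, we have $J_I(\theta,t)\to0$ as $t\to\infty$.*

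*Proof.* Let $\sigma$ be the uniform probability measure on $S^{d-1}$. Substitute $z_i=(1+x_i/t)e_i$ with $x_i>0$ and $e_i\in S^{d-1}$, so that
$$
\frac t{\omega_d}\,\mathrm dz_i=d\,(1+x_i/t)^{d-1}\,\mathrm dx_i\,\sigma(\mathrm de_i).
$$
For $z\in A_I(\theta)$, conditions (i) and (ii) let us apply Lemma 1 to each $z_i$. This gives
$$
\frac t{\omega_d}\big|B(\theta_I,z)\setminus B\big|\ge\frac12\max_i x_i\ge\frac{x_1+\dots+x_j}{2j}.
$$
Hence, for $t\ge1$,
$$
J_I(\theta,t)\le\int\mathbf 1\{z\in A_I(\theta)\}\prod_{i=1}^j\Big[d\,(1+x_i)^{d-1}\exp\Big(-\frac{x_i}{2j}\Big)\,\mathrm dx_i\,\sigma(\mathrm de_i)\Big].
$$
Without the indicator, the integral is finite and does not depend on $\theta$ or $t$. This proves boundedness.

By dominated convergence, it remains to show that for every $x$ and almost every $e$, we have $z\notin A_I(\theta)$ for all large $t$. As $t\to\infty$, the tuple $(\theta_I,z)$ tends to $w=(\theta_I,e)$, which consists of $k+1$ unit vectors.

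*Case $k<d$.* The vectors $\theta_0,\dots,\theta_k$ span a $k$-dimensional linear space, so up to scaling they satisfy exactly one linear relation. All its coefficients are nonzero, because $0$ lies in the open simplex. The proper subfamily $\theta_I$ is therefore linearly independent.

Proper linear subspaces are $\sigma$-null and $k+1\le d$. So, for almost every $e$, the tuple $w$ is linearly independent too, and its affine hull misses $0$. By Pythagoras, $c(w)$ is the orthogonal projection of $0$ onto this hull, and
$$
\rho(w)^2=1-\|c(w)\|^2<1 .
$$
By continuity of $\rho$, condition (ii) fails for all large $t$.

*Case $k=d$.* Proper affine subspaces are $\sigma$-null because $d\ge2$, so $w$ is affinely independent for almost every $e$. Then $c(w)=0$, and hence $c':=c(\theta_I,z)\to0$. The simplex $\theta$ contains a ball of some radius $\varepsilon>0$ about $0$. If $z\in A_I(\theta)$, then (ii) and (iii) give $\|\theta_i-c'\|\ge1$ for all $i$. Therefore
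$$
\varepsilon\|c'\|\le\max_i\langle\theta_i,c'\rangle\le\tfrac12\|c'\|^2 .
$$
For large $t$ this forces $c'=0$. But then $\rho(\theta_I,z)=\|z_1\|>1$, which contradicts (iii). $\square$

**Proposition 3.** *For every $u\in\mathbb R$, the count $N=N_n(u)$ satisfies $\mathbb E[N(N-1)]=o(b_n)$.*

*Proof.* The quantity $N(N-1)$ is the number of ordered pairs $(Y,Y')$ of distinct faces counted by $N$.

If $B(Y)$ and $B(Y')$ are disjoint, the faces share no vertex. Disjoint balls are empty independently. By the Mecke formula, the expected number of such pairs is therefore at most $(\mathbb EN)^2=O(b_n^2)=o(b_n)$.

The remaining pairs number at most $2M$, where $M$ counts the pairs whose balls meet and for which $\rho(Y)\le\rho(Y')$. For such a pair, order the vertices of $Y$ and of $Y'\setminus Y$, and write
$$
Y=c+\rho\theta,\qquad Y'=c+\rho\,(\theta_I,z),\qquad t=n\omega_d\rho^d\ge a_n+u .
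$$
Both faces are critical, so $z\in A_I(\theta)$.

For each $I$, apply the Mecke formula to the $k+1+j$ points of $Y\cup Y'$. There are three factors:

- The vertices of $Y$, after division by their $(k+1)!$ orderings, contribute the measure (2).
- The $j$ new vertices contribute at most $(n\rho^d)^j\,\mathrm dz=(t/\omega_d)^j\,\mathrm dz$.
- The other Poisson points avoid both balls with probability $\exp\big(-t-\frac t{\omega_d}|B(\theta_I,z)\setminus B|\big)$.

Dropping all constraints on $z$ other than $z\in A_I(\theta)$, we obtain
$$
\mathbb EM\le n\int_{a_n+u}^\infty t^{k-1}e^{-t}\,\psi(t)\,\mathrm dt,\qquad\text{where }\ \psi(t)=\sum_I\int_\Theta J_I(\theta,t)\,\nu(\mathrm d\theta).
$$
Since $\nu$ is finite, Lemma 2 and bounded convergence give $\psi(t)\to0$ as $t\to\infty$. Also $a_n\to\infty$ and $n\int_{a_n+u}^\infty t^{k-1}e^{-t}\,\mathrm dt=O(b_n)$. Hence $\mathbb EM=o(b_n)$. $\square$

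## 4. Proof of the theorem

**Part (b).** Let $N=N_n(u)$. Both $\mathbb P(N\ge2)$ and $\mathbb EN-\mathbb P(N=1)$ lie between $0$ and $\mathbb E[N(N-1)]$. The claim follows from (3) and Proposition 3.

**Part (a).** Each $K_u$ is compact, and every compact subset of $\mathbb Y$ lies in some $K_u$. So any sequence of point measures $\mu_m$ with $\mu_m(K_{-m})=0$ tends vaguely to $\emptyset$. It follows that every neighbourhood of $\emptyset$ contains $\{\mu:\mu(K_u)=0\}$ for some $u$. In particular, $\lambda_k\in\mathcal M_0$.

Fix $g\in\mathcal C_0$, and choose $u$ such that $g(\mu)=0$ whenever $\mu(K_u)=0$. The function $f(p)=g(\delta_p)$ on $\mathbb Y$ is bounded and vanishes outside $K_u$. By (3),
$$
b_n^{-1}\,\mathbb E\int f\,\mathrm d\eta_n\to\int g\,\mathrm d\lambda_k . \tag{4}
$$

It remains to compare $g(\eta_n)$ with $\int f\,\mathrm d\eta_n$. Put
$$
\varepsilon_m=\sup\big\{|g(\delta_p+\mu)-g(\delta_p)|:\ p\in K_u,\ \mu\in M_p(\mathbb Y),\ \mu(K_{-m})=0\big\}.
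$$
Then $\varepsilon_m\to0$, because $K_u$ is compact and $g$ is continuous. Indeed, if $p_m\to p$ along a subsequence and $\mu_m(K_{-m})=0$, then $\delta_{p_m}+\mu_m$ and $\delta_{p_m}$ both tend to $\delta_p$ along that subsequence.

Fix $m\ge-u$ and let $N=N_n(-m)$. We claim that
$$
\Big|g(\eta_n)-\int f\,\mathrm d\eta_n\Big|\le\varepsilon_mN_n(u)+2\|g\|_\infty\,N(N-1).
$$
If $N_n(u)=0$, the left side is zero. If $N_n(u)=N=1$, it is at most $\varepsilon_m$. Otherwise $N\ge2$, and it is at most $(1+N)\|g\|_\infty\le2\|g\|_\infty N(N-1)$. This proves the claim.

Taking expectations and using (3) and Proposition 3, we get
$$
\limsup_{n\to\infty}\;b_n^{-1}\Big|\mathbb Eg(\eta_n)-\mathbb E\int f\,\mathrm d\eta_n\Big|\le\varepsilon_mD_ke^{-u}.
$$
Let $m\to\infty$. Together with (4), this gives $b_n^{-1}\mathbb Eg(\eta_n)\to\int g\,\mathrm d\lambda_k$, which is (a). $\blacksquare$
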